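\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\ub}{\bar u}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Gradient flows of higher-order singular perturbations of non-convex functionals: convergence in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Non-convex functionals of the gradient, perturbed by derivatives of order $k\ge2$, are known to $\Gamma$-converge to a free-discontinuity energy in which a jump costs a multiple of the $k$-th root of its size. We prove the convergence of the corresponding gradient flows, in every dimension $d\ge2$ and for every $k$, both for bounded potentials and for the Perona--Malik potential. The initial data are well-prepared approximations of a piecewise Lipschitz function that jumps across a smooth closed hypersurface. As long as the jump does not vanish, the hypersurface stays at rest, no other discontinuity appears, and the limit solves the heat equation with a nonlinear transmission condition. The convergence is stable under an excess of initial energy. The main tool is a local inequality that bounds the failure of equipartition linearly by the excess energy.
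\end{abstract}

\section{Introduction}
We study the limit as $\e\to0$ of the equations
\begin{equation}\label{flow}
\partial_t u=A_\e u:=\dv\big(f_\e'(|\nabla u|^2)\nabla u\big)-\e^{2k-1}(-\Delta)^k u
\end{equation}
on the torus $\T$, with $k\ge2$. They are the $L^2$-gradient flows of $\frac12F_\e$, where
$$
F_\e(u)=\int_{\T}\Big(f_\e(|\nabla u|^2)+\e^{2k-1}|\nabla^k u|^2\Big)dx
$$
and $|\nabla^ku|$ is the Euclidean norm of the tensor of $k$-th derivatives. The potential is one of
\begin{equation}\label{pot}
f_\e(z)=\frac1\e f(\e z),\qquad f_\e(z)=\frac{\log(1+\e|\log\e|\,z)}{\e|\log\e|},
\end{equation}
with $f$ concave and bounded. In both cases the second-order part of \eqref{flow} is a forward-backward diffusion. In the second case $U=\sqrt{\e|\log\e|}\,u$ solves
\begin{equation}\label{PM}
\partial_tU=\dv\frac{\nabla U}{1+|\nabla U|^2}-\e^{2k-1}(-\Delta)^kU,
\end{equation}
which for $k=2$ is the regularization of the Perona--Malik equation proposed by De Giorgi \cite{DG}.

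The static theory is well developed. The $\Gamma$-limit of energies of this type is the free-discontinuity functional
$$
F(u)=\int_{\T}|\nabla u|^2dx+\int_{S(u)}g([u])\,d\Hd,\qquad g(z)=m_k|z|^{\frac1k},
$$
where $S(u)$ is the jump set, $[u]$ is the jump, and
\begin{eqnarray}\label{mk}
&&\hskip-1cm m_k=\min_{T>0}\min\Big\{T+\int_0^T|v^{(k)}|^2dt:\ v(0)=0,\ v(T)=1,\nonumber\\
&&\hskip2.5cm v^{(j)}(0)=v^{(j)}(T)=0\hbox{ for }1\le j\le k-1\Big\}>0.
\end{eqnarray}
For $k=2$ this goes back to Alicandro, Braides and Gelli \cite{abg,ag} and to Morini \cite{mo}. For general $k$ it was proved by Solci \cite{solci} for bounded potentials, and then by Braides and Fonseca \cite{BF} for the logarithmic one.

The reason for using these potentials is dynamic, however. As recalled in \cite{solci}, following Kichenassamy \cite{Ki}, the flow is expected to keep the contours of an image in place and to act as the heat equation in between. The rigorous results on this picture are mostly one-dimensional. Gobbino \cite{go} and Colombo and Gobbino \cite{CG} treat discrete approximations. Bellettini and Fusco \cite{bf} identify a $\Gamma$-limit for \eqref{PM} with $k=2$ and study its flow. Caselli, Freguglia and Picenni \cite{CFP} prove convergence along subsequences for the same equation, and show that the limit need not depend continuously on the data. In higher dimension, Morini \cite{mocal} studies time-discrete evolutions of the Mumford--Shah functional itself, and Babadjian and Millot \cite{BM} obtain weak limits of an irreversible phase-field flow. We know of no result that identifies the limit of \eqref{flow} in dimension $d\ge2$ in the presence of a jump.

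We prove the following result (Theorem \ref{main}).

\smallskip
\noindent{\bf Theorem.} {\em Let $d,k\ge2$, let $\Gamma\subset\T$ be a smooth closed hypersurface with unit normal $\nu$, and let $u_0\in W^{1,\infty}(\T\setminus\Gamma)$ with $[u_0]>0$ on $\Gamma$. Let $\ub$ solve
\begin{equation}\label{limit}
\partial_t\ub=\Delta\ub\ \hbox{ in }\T\setminus\Gamma,\qquad
\partial_\nu\ub^+=\partial_\nu\ub^-=\tfrac12\,g'([\ub])\ \hbox{ on }\Gamma,\qquad \ub(0)=u_0,
\end{equation}
and assume that $[\ub]>0$ up to time $T$. If $u_\e$ solve \eqref{flow}, $u_\e(0)\to u_0$ in $L^2$ and $F_\e(u_\e(0))\to F(u_0)$, then $u_\e\to\ub$ in $H^1(0,T;L^2(\T))$ and $F_\e(u_\e(t))\to F(\ub(t))$ uniformly on $[0,T]$.}
\smallskip

Thus the contour does not move, whatever its curvature, and the backward diffusion creates no new contours. At this scaling the contour does not insulate its two sides: the flux across it is determined by the optimal-profile constant $m_k$. Insulating contours are recovered in the limit of large contrast.

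The usual tools for such a statement are missing. Equation \eqref{flow} has no maximum principle, and the functionals $F_\e$ are not uniformly semiconvex. The scheme of Sandier and Serfaty \cite{SS} would require a lower bound for the slopes. This is delicate here, because one jump can be approximated by several smaller ones, which carry a different flux. We use instead a relative energy, in the spirit of the work of Fischer, Laux and Simon on the Allen--Cahn equation \cite{FLS}.

To differentiate the relative energy one has to test \eqref{flow} with $\partial_t\ub$, which is discontinuous. We write $\partial_t\ub=\alpha+\beta\ub$ with $\alpha$ and $\beta$ continuous, and test with $\alpha+\beta u_\e$. This produces the term $\e^{2k-1}\int\beta|\nabla^ku_\e|^2$. For an optimal profile the perturbation carries exactly the fraction $\frac1{2k}$ of the energy of the layer. We call {\em discrepancy} the deviation from this rule. Energy comparison bounds the discrepancy only by the square root of the excess energy, while Gronwall's lemma needs a linear bound.

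The linear bound is the main technical point of the paper (Proposition \ref{key}). We work on cubes of side comparable to $R\e$, with $R$ large. On such cubes the time derivative is negligible, so that the stress tensor is asymptotically divergence-free. This fixes the share of the energy carried by the normal derivatives. The remaining derivatives are part of the excess, by the one-dimensional theorem of \cite{solci}. For second-order equations the discrepancy is controlled through the maximum principle, as in \cite{HT}.

To add up the local estimates, we measure the excess against a calibration in the sense of Alberti, Bouchitt\'e and Dal Maso \cite{ABD}. It was observed in \cite{ABD,mocal}, for the Mumford--Shah functional, that a smooth closed jump set can be calibrated at the price of a large $L^2$ term. We give a construction for the density $g$, with a bound on that term which is good enough to start from Lipschitz data, such as characteristic functions.

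\smallskip
Section \ref{sec:stat} contains the precise statement, the results we quote and the solution of \eqref{limit}. The local estimates are proved in Section \ref{sec:local}, first on cubes with small or large energy and then on the remaining ones. In Section \ref{sec:proof} we construct the calibrations and prove the theorem. Section \ref{sec:ext} treats the limit of large contrast.

\smallskip
Some questions remain open. In terms of \eqref{PM}, our data have amplitude $\sqrt{\e|\log\e|}$, at which bulk and surface energies are comparable. De Giorgi's conjecture \cite{DG,CFP} concerns a fixed smooth datum for \eqref{PM}, and we do not settle it. Our result also stops when the jump first vanishes somewhere on $\Gamma$, and it does not cover contours with corners, junctions or a boundary.

\section{Statement and preliminaries}\label{sec:stat}
We fix $d\ge2$ and $k\ge2$. We write $\|\cdot\|$ for the norm of $L^2(\T)$, and integrals without a domain are taken on $\T$. In the first case of \eqref{pot} we assume that $f\in C^2([0,+\infty))$ is concave and nondecreasing, that $f(0)=0$, $f'(0)=1$ and $f(+\infty)=1$, and that $zf''(z)$ is bounded. For small $\e$ both potentials have the following properties:
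\begin{enumerate}
\item[(f1)] $f_\e$ is concave and nondecreasing, $f_\e(0)=0$, $f'_\e(0)=1$, and $f_\e'(|\log\e|^2)\to1$;
\item[(f2)] $\e f_\e(z/\e^2)\to1$ for every $z>0$;
\item[(f3)] $f_\e(s^2)\ge c\min\{s^{4/3},1/\e\}$ for $s\ge1$.
\end{enumerate}
To check (f3) for the logarithm, distinguish $s\le\e^{-2/3}$ and $s\ge\e^{-2/3}$. Concavity gives
\begin{equation}\label{conc}
z f_\e'(z)^2\le zf_\e'(z)\le f_\e(z)\le z,\qquad f_\e(z)-\tfrac12zf_\e'(z)\ge f_\e\big(\tfrac z2\big).
\end{equation}

The flux in \eqref{flow} is a Lipschitz function of $\nabla u$. Hence every initial datum in $H^k(\T)$ has a unique global solution, which belongs to $H^1(0,T;L^2)\cap L^2(0,T;H^{2k})$ for all $T$. Its $L^2$-norm is nonincreasing, and
\begin{equation}\label{enid}
F_\e(u_\e(t))+2\int_0^t\|\partial_tu_\e\|^2ds=F_\e(u_\e(0)).
\end{equation}

Let $\Gamma\subset\T$ be a smooth compact embedded hypersurface without boundary, not necessarily connected, with a smooth unit normal $\nu$. The trace $u^+$ is taken on the side into which $\nu$ points, and $[u]=u^+-u^-$. A function is {\em piecewise smooth} if it is smooth in $\T\setminus\Gamma$ and up to $\Gamma$ from each side. Its derivatives are always taken in $\T\setminus\Gamma$. We fix $u_0\in W^{1,\infty}(\T\setminus\Gamma)$ with $[u_0]>0$ on $\Gamma$. We denote by $\ub$ the solution of \eqref{limit} and by $T^*$ the first time at which its jump vanishes; see Lemma \ref{lemlimit}.

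\begin{theorem}[Convergence and stability]\label{main}
For every $T<T^*$ there is a constant $C$ with the following property. Let $\lambda\ge0$, and let $u_\e$ be solutions of \eqref{flow} such that
$$
u_\e(0)\to u_0\ \hbox{ in }L^2(\T),\qquad \limsup_{\e\to0}F_\e(u_\e(0))\le F(u_0)+\lambda.
$$
Then
\begin{equation}\label{stab}
\limsup_{\e\to0}\Big(\sup_{t\le T}\|u_\e(t)-\ub(t)\|^2+\int_0^T\|\partial_tu_\e-\partial_t\ub\|^2dt\Big)\le C\lambda.
\end{equation}
If $\lambda=0$, then $F_\e(u_\e(t))\to F(\ub(t))$ uniformly on $[0,T]$. In that case, for every $t\in(0,T]$,
$$
\one_{\{|\nabla u_\e|\le|\log\e|\}}\nabla u_\e\to\nabla\ub\quad\hbox{in }L^2(\T),
$$
and the energy densities of $u_\e$ converge weakly as measures to $|\nabla\ub|^2dx+g([\ub])\Hd|_\Gamma$.
\end{theorem}

\begin{remark}[Well-prepared data]\label{rec}\rm
Data with $\lambda=0$ exist, by the usual construction \cite{ag,solci}. Let $d_\Gamma$ be the signed distance from $\Gamma$. Write $u_0=a+bH$, where $a$ and $b>0$ are Lipschitz on $\T$ and $H$ is a piecewise smooth function equal to $\one_{\{d_\Gamma>0\}}$ near $\Gamma$. By a diagonal argument we may assume that $a$ and $b$ are smooth. Near $\Gamma$ replace $H$ by $v(d_\Gamma/(\e b^{1/k}))$, where $v$ is the optimal polynomial in \eqref{mk}, extended by constants. In the transition layer the $k$-th gradient of the resulting function is $\e^{-k}v^{(k)}(\nabla d_\Gamma)^{\otimes k}+O(\e^{1-k})$, and $f_\e\le(1+o(1))/\e$ by (f2). Hence the energy is at most $F(u_0)+o(1)$.
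\end{remark}

\subsection{Two results on $SBV$ functions}
We refer to \cite{AFP} for the space $SBV$, the chain rule and slicing. Of the static theory we only need the following one-dimensional statement.

\begin{theorem}[Theorem 1 and Section 5.1 in \cite{solci}]\label{solci}
Let $I$ be a bounded interval, $a>0$ and $h\to0$, and assume that the energies
$$
G_h(v_h)=\int_I\Big(\min\Big\{a|v_h'|^2,\frac1h\Big\}+h^{2k-1}|v_h^{(k)}|^2\Big)dt
$$
are bounded. Then, after adding constants, a subsequence of $v_h$ converges in measure. If $v_h\to v$ in measure, then $v\in SBV(I)$ and
$$
\liminf_{h\to0}G_h(v_h)\ge a\int_I|v'|^2dt+\sum_{S(v)}g([v]).
$$
\end{theorem}

We also use a consequence of the Poincar\'e inequality of De Giorgi, Carriero and Leaci \cite[Theorem 4.14 and Remark 4.15]{AFP}. If $B$ is the unit ball of $\R^d$ and $w\in SBV(B)$ is bounded, then
\begin{equation}\label{dgcl}
\min_{c\in\R}\int_B|w-c|\,dy\le C\int_B|\nabla w|\,dy+C\|w\|_\infty\,\Hd(S(w))^{\frac d{d-1}}.
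\end{equation}

\subsection{The limit evolution}
\begin{lemma}[The transmission problem]\label{lemlimit}
Problem \eqref{limit} has a unique solution $\ub$ with $[\ub]>0$ that is piecewise smooth for $t>0$ and attains $u_0$ uniformly. It is defined on a maximal interval $[0,T^*)$, and $\inf_{[0,T^*)\times\Gamma}[\ub]=0$ if $T^*<+\infty$. For $0<t\le T<T^*$ and $1\le j\le4$,
\begin{equation}\label{bounds}
F(\ub(t))+2\int_0^t\|\partial_t\ub\|^2ds=F(u_0),\qquad |\nabla^j\ub(t)|\le C_T\,t^{\frac{1-j}2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<c<\min_\Gamma[u_0]$. Modify $g$ on $(-\infty,c)$ so that it is smooth and all its derivatives of positive order are bounded. By the trace inequality, the restriction of $F$ to $H^1(\T\setminus\Gamma)$ becomes convex and lower semicontinuous on $L^2$ after adding a multiple of $\|u\|^2$. The theory of \cite{Br} gives a unique global gradient flow $\ub$ of $\frac12F$, which satisfies the energy identity.

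On $\T\setminus\Gamma$ the function $\ub$ solves the heat equation with bounded Neumann data. The Gaussian upper bound for the Neumann heat kernel gives $|\ub(t)-u_0|\le C_T\sqrt t$. Therefore the functions
$$
(\tau,y)\mapsto t^{-1/2}\big(\ub(t\tau,x_0+\sqrt t\,y)-u_0^\pm(x_0)\big),\qquad x_0\in\Gamma,
$$
are locally bounded on the two sides of the rescaled hypersurface, uniformly in $t$ and $x_0$. They solve the heat equation, and their Neumann datum is a uniformly smooth function of their jump. Local H\"older estimates, followed by repeated Schauder estimates \cite{Li}, bound all their derivatives near $\tau=1$. Together with interior estimates this proves \eqref{bounds}. Finally, $\ub$ solves the original problem as long as $[\ub]\ge c$, and we let $c\to0$.
\end{proof}

\section{Local estimates for the transition energy}\label{sec:local}
For $u\in H^k(\T)$ we consider the {\em steep zone} $Z=\{|\nabla u|>|\log\e|\}$ and the densities
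$$
n=\e^{2k-1}|\nabla^ku|^2,\qquad e=\one_Zf_\e(|\nabla u|^2)+n,
$$
$$
p=\one_Zf_\e'(|\nabla u|^2)|\nabla u|^2,\qquad \xi=2kn-e.
$$
We omit their dependence on $u$ and $\e$. The function $e$ is the transition energy and $\xi$ is the discrepancy. By \eqref{conc},
\begin{equation}\label{triv}
0\le p\le e,\qquad|\xi|\le2k\,e.
\end{equation}
We say that a family $u_\e$ is {\em bounded} if $\|u_\e\|+F_\e(u_\e)$ is bounded. We say that it has {\em bounded slope} if in addition $u_\e\in H^{2k}(\T)$ and $\|A_\e u_\e\|$ is bounded.

Throughout this section we fix continuous functions $\gamma,\omega$ on $\T$ with
\begin{equation}\label{gom}
\tfrac12\le\gamma\le2,\qquad|\omega|\le\tfrac1{8k}.
\end{equation}
We also fix a map $\Phi\colon\T\times\R\to\R^d$ such that $\Phi$ and $\Phi_u$ are bounded and Lipschitz, and
\begin{equation}\label{cal}
|\Phi(x,b)-\Phi(x,a)|\le\gamma(x)\,g(b-a)\quad\hbox{for all }x,a,b.
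\end{equation}

\begin{proposition}[Linear bound for the discrepancy]\label{key}
Let $u_\e$ be a bounded family. Assume that it has bounded slope or that $\omega\equiv0$. Then
$$
\int\Big(\frac p8+\omega\,\xi\Big)dx\le\int\gamma\,e\,dx-\int_Z\Phi_u(x,u_\e)\cdot\nabla u_\e\,dx+o(1).
$$
\end{proposition}

The proof is by localization. Let $R$ be a positive integer, $r=R\e$ and $h=1/R$. Given $x_0\in\T$ we set $v(y)=u(x_0+ry)$ on $Q=(-1,1)^d$ and $\varphi(z)=rf_\e(z/r^2)$. Then
$$
E(v):=\int_Q\Big(\varphi(|\nabla v|^2)+h^{2k-1}|\nabla^kv|^2\Big)dy=r^{1-d}F_\e(u;x_0+rQ),
$$
where the last symbol denotes the energy in the cube. If $u\in H^{2k}(\T)$, we also set
\begin{equation}\label{res}
\rho:=\dv\big(\varphi'(|\nabla v|^2)\nabla v\big)-h^{2k-1}(-\Delta)^kv=r\,(A_\e u)(x_0+ry).
\end{equation}
The steep zone becomes $\tilde Z=\{|\nabla v|>m\}$ with $m=r|\log\e|$. We write $\tilde e(y)=r\,e(x_0+ry)$, and likewise $\tilde p$ and $\tilde\xi$. Fix $\theta\in C_c^\infty(B)$ with $\theta\ge0$ and $\int_B\theta\,dy=1$, let $\phi=\Phi(x_0,\cdot)$, and define
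$$
I_0(v)=\int_{\tilde Z}\theta\,\phi'(v)\cdot\nabla v\,dy,
$$
$$
I(v)=I_0(v)+\int_Q\theta\Big(\frac{\tilde p}8+\omega(x_0)\tilde\xi-\gamma(x_0)\tilde e\Big)dy.
$$
By \eqref{triv} and \eqref{gom} we have $I\le I_0$. An integration by parts gives, for every $c\in\R^d$,
\begin{equation}\label{ibp}
I_0(v)=-\int_B\nabla\theta\cdot(\phi(v)-c)\,dy+O(m).
\end{equation}
We always choose $\e$ after $R$, so that $m$ is as small as we wish. In particular $I_0$ is bounded. Constants in this section may depend on $\Phi$, but not on $x_0$, $R$, $\e$ or $u$.

\subsection{Cubes with small or large energy}
We first show that steep gradients are expensive in a cube of side $\e$ that has too little energy to contain a transition.

\begin{lemma}[Estimate on cubes of side $\e$]\label{cell}
For every $\eta>0$ there is $\kappa>0$ such that, for small $\e$, every cube $K$ of side $\e$ with $F_\e(u;K)\le\kappa\e^{d-1}$ satisfies
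$$
\int_{K\cap Z}|\nabla u|\,dx\le\eta\,F_\e(u;K).
$$
\end{lemma}

\begin{proof}
Fix $a\in(0,1)$. By (f3), on the set $Z\cap\{|\nabla u|\le a/\e\}$ we have
$$
|\nabla u|\le C\big(|\log\e|^{-1/3}+a\big)f_\e(|\nabla u|^2).
$$
For the remaining part, rescale $K$ to the unit cube and $u$ to a function $V$. Set $t=\e^{1-d}F_\e(u;K)\le\kappa$ and $G=\{|\nabla V|>a\}$. For small $\e$, (f3) gives $|G|\le Ct$, and this is at most $\frac12$ if $\kappa$ is small.

By the Sobolev--Poincar\'e inequality there are an exponent $s>2$ and a polynomial map $P$ of degree at most $k-2$ with $\|\nabla V-P\|_{L^s}\le C\sqrt t$. By compactness in finite dimension, the supremum of such a polynomial is controlled by its $L^1$-norm on any set of measure at least $\frac12$. Using the complement of $G$ we get $|P|\le C(a+\sqrt t)$. Hence
$$
\int_G|\nabla V|\,dy\le C(a+\sqrt t)|G|+C\sqrt t\,|G|^{1-\frac1s}\le C\big(a+\kappa^{\frac12-\frac1s}\big)\,t.
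$$
We scale back and choose $a$ and $\kappa$ small.
\end{proof}

Given $\eta$ and $\kappa$ as in the lemma, we divide $Q$ into cubes of side $h$. Let $\mathcal B$ be the union of those in which the energy of $v$ exceeds $\kappa h^{d-1}$. Then
\begin{equation}\label{bad}
\Hd(\partial\mathcal B)\le\frac{2d}\kappa E(v),\qquad|\mathcal B|\le\frac h\kappa E(v),\qquad\int_{\tilde Z\setminus\mathcal B}|\nabla v|\,dy\le\eta E(v).
\end{equation}

\begin{lemma}\label{smalllarge}
For every $\eta>0$ there are $\delta>0$ and $R_0$ with the following property. If $R\ge R_0$, $\e$ is small enough depending on $R$, and $E(v)\notin[\delta,1/\delta]$, then $I(v)\le\eta E(v)$.
\end{lemma}

\begin{proof}
It suffices to prove that $I_0\le C\eta E$. If $E>1/\delta$, this follows from the boundedness of $I_0$ once $\delta\le\eta$. If $\mathcal B=\emptyset$, it follows from \eqref{bad}.

In the remaining case $\kappa h^{d-1}\le E<\delta$, so that $m\le\eta E$ for small $\e$. We apply \eqref{dgcl} to the components of $\phi(v)\one_{B\setminus\mathcal B}$. By \eqref{ibp} and \eqref{bad},
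$$
I_0\le C\Big(\eta+\delta^{\frac1{d-1}}\kappa^{-\frac d{d-1}}+\frac h\kappa\Big)E,
$$
and we choose $\delta$ small and $R_0$ large.
\end{proof}

\subsection{Finer analysis of the remaining cubes}
\begin{lemma}[Local inequality]\label{local}
For every $\eta>0$ there is $R$ such that, for all small $\e$, all $x_0$ and all $u\in H^{2k}(\T)$,
\begin{equation}\label{locineq}
I(v)\le\eta E(v)+R^{2k}\int_Q\rho^2dy.
\end{equation}
If $\omega\equiv0$, the same holds for all $u\in H^k(\T)$ without the last term.
\end{lemma}

\begin{proof}
Suppose that the statement fails. Then for every $R\ge R_0$ we find $x_0$ and $v=v_h$ violating it, with $\e$ as small as we wish. We choose $\e$ so that Lemma \ref{smalllarge} applies, $r|\log\e|^2\le h$, and
\begin{equation}\label{trunc}
\varphi\big(\tfrac z2\big)\ge(1-h)\,\tfrac1h\min\{z,1\}\quad\hbox{for all }z\ge0.
\end{equation}
The last condition holds at $z=1$ by (f2), and then for all $z$ by (f1). We have
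\begin{equation}\label{contra}
\delta\le E(v_h)\le1/\delta,\qquad I(v_h)>\eta\delta.
\end{equation}
If the violated inequality is \eqref{locineq}, we also have $\|\rho\|_{L^2(Q)}\le Ch^k$, since $I$ is bounded above.

We translate $v_h$ and the argument of $\phi$ so that $0$ is a median of $v_h$, and let $h\to0$. Along a subsequence $\gamma(x_0)\to\gamma_0$, $\omega(x_0)\to\omega_0$, and the maps $\phi$ converge locally uniformly to a bounded Lipschitz map $\phi_0$ with $|\phi_0(b)-\phi_0(a)|\le\gamma_0\,g(b-a)$. We may also assume that, weakly as measures in $Q$,
\begin{eqnarray*}
\varphi(|\nabla v_h|^2)+h^{2k-1}|\nabla^kv_h|^2&\rightharpoonup&\mu,\\
\varphi'(|\nabla v_h|^2)\,\partial_iv_h\,\partial_jv_h&\rightharpoonup&P_{ij},\\
h^{2k-1}\,\partial_i\nabla^{k-1}v_h\cdot\partial_j\nabla^{k-1}v_h&\rightharpoonup&N_{ij}.
\end{eqnarray*}
The matrix-valued measures $P$ and $N$ are positive semidefinite. Outside $\tilde Z$ we have $\varphi\le r|\log\e|^2\le h$. Therefore $\tilde e\rightharpoonup\mu$, $\tilde p\rightharpoonup\tr P$ and $\tilde\xi\rightharpoonup2k\tr N-\mu$.

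\smallskip
\noindent{\em Step 1: the limit function.}
By \eqref{bad}, every truncation of $v_h\one_{Q\setminus\mathcal B}$ is bounded in $BV(Q)$, and $|\mathcal B|\to0$. Hence a subsequence of $v_h$ converges almost everywhere to some $v\colon Q\to[-\infty,+\infty]$, whose truncations $v^M=\max\{-M,\min\{v,M\}\}$ are in $BV(Q)$.

Let $\zeta$ be a unit vector and $a>0$. By \eqref{conc} and \eqref{trunc}, for small $h$,
\begin{eqnarray}\label{slice}
&&\hskip-1cm\varphi(|\nabla v_h|^2)-\tfrac12\varphi'(|\nabla v_h|^2)|\nabla v_h|^2+h^{2k-1}|\partial_\zeta\nabla^{k-1}v_h|^2\nonumber\\
&&\ge(1-h)\Big(\min\Big\{a|\partial_\zeta v_h|^2,\frac1h\Big\}+h^{2k-1}|\partial_\zeta^kv_h|^2\Big).
\end{eqnarray}
By Fatou's lemma, Theorem \ref{solci} applies along a subsequence on almost every line parallel to $\zeta$. On such a line $v$ is either a function in $SBV$ or an infinite constant. So each of the sets $\{v=\pm\infty\}$ is invariant in all coordinate directions, and has zero or full measure. Full measure is excluded by the choice of the median. Thus $v$ is finite almost everywhere. Since $a$ is arbitrary, its slices have zero approximate derivative. It follows that $v^M\in SBV(Q)$ and $\nabla v^M=0$.

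\smallskip
\noindent{\em Step 2: the excess.}
Fix $M$, and set $S=S(v^M)$ and $\chi=\mu-g([v^M])\Hd|_S$. Integrating the lower bound of Theorem \ref{solci} over the lines, we obtain from \eqref{slice}
$$
\big(\mu-\tfrac12\tr P-\tr N+N\zeta\cdot\zeta\big)(\overline O)\ge\int_{S\cap O}g([v^M])\,|\nu_S\cdot\zeta|\,d\Hd
$$
for every ball $O\subset\subset Q$, where $\nu_S$ is the normal to $S$. Let $\mu_0,P_0,N_0,\chi_0$ be the densities of our measures with respect to $\Hd|_S$. We differentiate for a countable dense set of vectors $\zeta$, and then let $\zeta\to\nu_S$. This gives
\begin{equation}\label{excess}
\chi_0\ge\tfrac12\tr P_0+\big(\tr N_0-N_0\nu_S\cdot\nu_S\big)\quad\hbox{$\Hd$-a.e. on }S.
\end{equation}
Both terms on the right are nonnegative. The measures $\chi$ and $\mu$ have the same singular part with respect to $\Hd|_S$. Using \eqref{triv} for that part, we conclude that
\begin{equation}\label{Pbound}
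0\le\tr P\le2\chi.
\end{equation}

\smallskip
\noindent{\em Step 3: the stress tensor.}
This step is omitted if $\omega\equiv0$. The functions $W_h=h^{k-1/2}v_h$ tend to zero in measure, and their $k$-th gradients are bounded in $L^2(Q)$. By Poincar\'e's inequality they are bounded in $H^k(Q)$ up to polynomials of degree less than $k$. These polynomials are bounded in measure, and hence bounded. So $W_h\to0$ in $H^{k-1}(Q)$.

We multiply \eqref{res} by $2X\cdot\nabla v_h$, with $X\in C_c^\infty(Q;\R^d)$, and integrate by parts. The term containing $\rho$ is at most $Ch^{1/2}\|\nabla W_h\|_{L^2(Q)}$. In the Leibniz expansion of $\nabla^k(X\cdot\nabla v_h)$, the terms with at least two derivatives on $X$ contribute at most $C\|\nabla^kW_h\|_{L^2(Q)}\|W_h\|_{H^{k-1}(Q)}$. Both quantities tend to zero. The terms with no derivative on $X$ add up to the derivative of the energy density along $X$. In the limit we find
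$$
\dv\big(\mu\,{\rm Id}-2P-2kN\big)=0\quad\hbox{in }Q.
$$

The set $S$ is covered, up to an $\Hd$-null set, by countably many $C^1$ hypersurfaces. Hence at $\Hd$-almost every point of $S$ the $(d-1)$-dimensional blow-up of this tensor is the constant matrix $\mu_0{\rm Id}-2P_0-2kN_0$ times $\Hd$ on the tangent plane. The blow-up is still divergence-free, so the matrix annihilates $\nu_S$. In particular
$$
\mu_0=2P_0\nu_S\cdot\nu_S+2kN_0\nu_S\cdot\nu_S.
$$
By \eqref{excess} and since $k\ge2$,
$$
|2k\tr N_0-\mu_0|\le2\tr P_0+2k\big(\tr N_0-N_0\nu_S\cdot\nu_S\big)\le2k\chi_0.
$$
Using again \eqref{triv} for the singular parts, we obtain
\begin{equation}\label{xibound}
|2k\tr N-\mu|\le2k\chi.
\end{equation}

\smallskip
\noindent{\em Step 4: conclusion.}
By \eqref{gom}, \eqref{Pbound} and \eqref{xibound},
$$
\tfrac18\tr P+\omega_0(2k\tr N-\mu)-\gamma_0\mu\le\tfrac12\chi-\gamma_0\mu\le-\gamma_0\,g([v^M])\Hd|_S.
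$$
On the other hand, the chain rule gives
$$
-\int_Q\nabla\theta\cdot\phi_0(v^M)\,dy=\int_S\theta\,[\phi_0(v^M)]\cdot\nu_S\,d\Hd\le\gamma_0\int_S\theta\,g([v^M])\,d\Hd.
$$
Together with \eqref{ibp}, these inequalities yield
$$
\limsup_{h\to0}I(v_h)\le-\int_Q\nabla\theta\cdot\big(\phi_0(v)-\phi_0(v^M)\big)dy.
$$
The right-hand side tends to $0$ as $M\to+\infty$, which contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Proposition \rm\ref{key}]
Fix $\eta$ and take $R$ from Lemma \ref{local}. We divide \eqref{locineq} by $r$ and integrate with respect to $x_0\in\T$. The right-hand side becomes
$$
2^d\eta\,F_\e(u_\e)+2^dR^{2k+1}\e\,\|A_\e u_\e\|^2,
$$
without the last term if $\omega\equiv0$. The left-hand side becomes
$$
\int\Big(\one_Z\Phi_u(x,u_\e)\cdot\nabla u_\e+\frac p8+\omega\xi-\gamma e\Big)dx,
$$
up to the error made by freezing $\Phi_u$, $\omega$ and $\gamma$ at $x_0$. This error is at most $Cr\|\nabla u_\e\|+o(1)F_\e(u_\e)$. It tends to zero, because
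$$
\|\nabla u_\e\|\le\|u_\e\|^{1-\frac1k}\|\nabla^ku_\e\|^{\frac1k}\le C\e^{-1+\frac1{2k}}.
$$
The claim follows since $\eta$ is arbitrary.
\end{proof}

\section{Proof of the convergence and stability}\label{sec:proof}

\subsection{Calibration of a smooth contour}
In this subsection $\ub$ is any piecewise smooth function with $c_0\le[\ub]\le1/c_0$ on $\Gamma$. Let $\sigma$ be a piecewise smooth vector field and $\gamma$ a smooth function. We say that the pair $(\sigma,\gamma)$ is {\em compatible} if
$$
\sigma^+\cdot\nu=\sigma^-\cdot\nu=\gamma\,g'([\ub])\quad\hbox{on }\Gamma.
$$
We consider compatible pairs such that, for some $L\ge1$ and $\ell\in(0,1]$,
\begin{equation}\label{Ll}
\tfrac12\le\gamma\le2,\qquad|\nabla\ub|+|\sigma|\le L,\qquad|\nabla\sigma|+|\nabla\gamma|\le L/\ell.
\end{equation}
The constants below depend only on $\Gamma$, $k$ and $c_0$.

\begin{lemma}[Calibration]\label{calib}
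There is a map $\Phi$, with $\Phi$ and $\Phi_u$ bounded and Lipschitz, that satisfies \eqref{cal} and
\begin{equation}\label{contact}
\Phi_u(x,\ub)=\sigma\ \hbox{ in }\T\setminus\Gamma,\qquad\Phi(x,\ub^+)-\Phi(x,\ub^-)=\gamma\,g([\ub])\,\nu\ \hbox{ on }\Gamma.
\end{equation}
It is smooth for $x$ outside $\Gamma$ and two parallel hypersurfaces, and there
\begin{equation}\label{calbounds}
|\Phi_{uu}|\le CL^3,\qquad L|\Phi_{uuu}|+|\nabla_x\Phi_{uu}|\le CL^6/\ell.
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: a one-dimensional calibration.} For $y_1<y_2$ set
$$
G(y)=\frac{\sqrt k\,y}{\sqrt{1+(k-1)y^2}},\qquad
\Theta(y_1,y_2)=\frac{G(y_2)-G(y_1)}2\Big(\frac{y_2-y_1}2\Big)^{-\frac1k}.
$$
Then $G(\pm1)=\pm1$ and $G'(\pm1)=\frac1k$. The function $G'$ is even and strictly decreasing on $[0,+\infty)$. So, for given $t=\frac12(y_2-y_1)$, the value of $\Theta$ is largest only when $y_2=-y_1=t$. Moreover $G(t)t^{-1/k}$ is largest only at $t=1$, because $tG'(t)/G(t)=(1+(k-1)t^2)^{-1}$. Finally, $\Theta$ tends to $0$ when $(y_1,y_2)$ leaves the compact subsets of $\{y_1<y_2\}$. Hence $0<\Theta\le1$, and $\Theta\le1-c$ outside the square
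$$
\mathcal N=\big\{|y_1+1|\le\tfrac12,\ |y_2-1|\le\tfrac12\big\}.
$$

\smallskip
\noindent{\em Step 2: definition of $\Phi$.} Consider the strip $\{|d_\Gamma|<\varrho\}$, where $\varrho=c_1\ell/L$ and $c_1$ is small. In the strip we set $\nu=\nabla d_\Gamma$. We denote by $\ub^\pm$ and $\sigma^\pm$ the extensions, by even reflection along the normals, of the restrictions of $\ub$ and $\sigma$ to the two sides. Then $J=\ub^+-\ub^-$ satisfies $c_0/2\le J\le2/c_0$.

Let $\vartheta=1-|d_\Gamma|/\varrho$. Let $\vartheta^\pm$ be equal to $1$ where $\pm d_\Gamma\ge0$, and to $\vartheta$ on the other side. Set
$$
\hat\sigma^\pm=\vartheta^\pm\big(\sigma^\pm-\vartheta\gamma g'(J)\nu\big),\qquad y(x,u)=\frac{2u-\ub^+-\ub^-}J.
$$
By compatibility and \eqref{Ll},
\begin{equation}\label{mism}
|\hat\sigma^\pm|\le CL,\qquad|\hat\sigma^\pm\cdot\nu|\le C(1-\vartheta).
\end{equation}
Fix $\zeta_0\in C_c^\infty(-1,1)$ with $\zeta_0(w)=w$ near $0$, and let $\zeta(w)=\kappa\,\zeta_0(w/\kappa)$. We take $M=C_1L^2$ and $\kappa=c_2L^{-2}$, choosing first $C_1$ large and then $c_2$ small. In particular $M\kappa\le1$ and $\kappa<c_0/4$. In the strip we define $\Phi=\Phi_0+\Phi_1$, where
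\begin{eqnarray*}
\Phi_0&=&\tfrac12\,\vartheta\,\gamma\,g(J)\,G(y)\,\nu,\\
\Phi_1&=&\sum_\pm\Big(\zeta(u-\ub^\pm)\,\hat\sigma^\pm\mp\vartheta M\,\zeta(u-\ub^\pm)^2\,\nu\Big).
\end{eqnarray*}
Outside the strip we set $\Phi=\zeta(u-\ub)\,\sigma$. The two definitions agree where $\vartheta=0$. Conditions \eqref{contact} and \eqref{calbounds} follow by differentiation, since $(1+|y|)G^{(j)}(y)$ is bounded for $j\ge1$.

\smallskip
\noindent{\em Step 3: proof of \eqref{cal}.} Fix $x$ and $a<b$. Let $g_*=\gamma g(b-a)$ and $\Theta=\Theta(y(x,a),y(x,b))$. The increment of $\Phi_0$ from $a$ to $b$ is $\vartheta\,\Theta\,g_*\nu$. The increment of $\Phi_1$, and that of $\Phi$ outside the strip, has modulus at most
$$
CL\min\{b-a,\kappa\}\le CL\sqrt\kappa\,(b-a)^{\frac1k}\le C\sqrt{c_2}\,g_*.
$$
For small $c_2$ this proves \eqref{cal}, unless $\vartheta\ge\frac12$ and $(y(x,a),y(x,b))\in\mathcal N$.

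In that case $g_*$ and $\Theta$ are bounded below by positive constants, and $\zeta(a-\ub^+)=\zeta(b-\ub^-)=0$. Set $\Sigma=\zeta(b-\ub^+)^2+\zeta(a-\ub^-)^2$, and let $V=\Phi(x,b)-\Phi(x,a)$. By \eqref{mism} the tangential part of $V$ has modulus at most $CL\sqrt\Sigma$, and
$$
V\cdot\nu=\vartheta\,\Theta\,g_*-\vartheta M\Sigma+O\big((1-\vartheta)\kappa\big).
$$
Since $M\Sigma\le C\kappa$, for small $c_2$ we have $0\le V\cdot\nu\le g_*-\frac12M\Sigma$. Hence
$$
|V|^2\le g_*^2-\tfrac12g_*M\Sigma+CL^2\Sigma\le g_*^2
$$
if $C_1$ is large.
\end{proof}

For $u\in H^k(\T)$ we now set
$$
w=u-\ub,\qquad q=\one_{\T\setminus Z}\nabla u,\qquad D=q-\nabla\ub.
$$
To a compatible pair we associate the quantity
$$
\mathcal L(\sigma,\gamma)=\int\big(\sigma\cdot D+w\dv\sigma+\gamma\,e\big)dx-\int_\Gamma\gamma\,g([\ub])\,d\Hd,
$$
which is linear in the pair.

\begin{proposition}[Lower bound]\label{lower}
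Let $(\sigma,\gamma)$ be compatible and satisfy \eqref{Ll}. Let $\omega$ and $u_\e$ be as in Proposition {\rm\ref{key}}. Then, for $u=u_\e$,
$$
\mathcal L(\sigma,\gamma)\ge\int\Big(\frac p8+\omega\xi\Big)dx-\frac14\|D\|^2-C\frac{L^6}\ell\|w\|^2-o(1).
$$
\end{proposition}

\begin{proof}
Let $\Psi(x,w)=\Phi(x,\ub(x)+w)-\Phi(x,\ub(x))$. By \eqref{contact}, \eqref{calbounds} and Taylor's formula,
$$
|\Psi_w-\sigma|\le CL^3|w|,\qquad|\dv_x\Psi-w\dv\sigma|\le CL^6\ell^{-1}w^2.
$$
The field $\Phi(x,u)=\Psi(x,w)+\Phi(x,\ub)$ belongs to $H^1(\T;\R^d)$, so its divergence has zero integral. By \eqref{contact}, the integral of the divergence of $\Phi(x,\ub)$ on $\T\setminus\Gamma$ is $-\int_\Gamma\gamma g([\ub])\,d\Hd$. Since $\nabla w=D+\one_Z\nabla u$, we obtain
$$
\int_\Gamma\gamma\,g([\ub])\,d\Hd=\int_Z\Phi_u(x,u)\cdot\nabla u\,dx+\int\big(\Psi_w\cdot D+\dv_x\Psi\big)dx.
$$
Therefore
$$
\mathcal L(\sigma,\gamma)\ge\int\gamma e\,dx-\int_Z\Phi_u\cdot\nabla u\,dx-CL^3\|w\|\|D\|-C\frac{L^6}\ell\|w\|^2.
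$$
We conclude by Proposition \ref{key} and Young's inequality.
\end{proof}

\subsection{The relative energy}
From now on $\ub$ is the solution of \eqref{limit}, $0<t\le T<T^*$, and a subscript $t$ denotes a time derivative. We define
$$
\mathcal E=F_\e(u)-F(\ub)+2\int\ub_t\,w\,dx.
$$
Let $\beta=[\ub_t]/[\ub]$ on $\Gamma$. We extend $\beta$ to $\T$ as a constant along the normals, multiplied by a fixed cut-off function. By \eqref{bounds},
\begin{equation}\label{beta}
|\beta|\le Ct^{-1/2},\qquad|\nabla\beta|\le Ct^{-1}.
\end{equation}
The function $\alpha=\ub_t-\beta\ub$ has no jump, so it is Lipschitz on $\T$. We set
$$
\psi=\alpha+\beta u=\ub_t+\beta w,
$$
$$
\mathcal Q=-2\int\psi\,A_\e u\,dx+2\|\ub_t\|^2+2\int(\ub_{tt}+\beta\ub_t)\,w\,dx.
$$
If $u$ solves \eqref{flow}, the energy identities \eqref{enid} and \eqref{bounds} give, for almost every $t$,
\begin{eqnarray}\label{dE}
\frac{d\mathcal E}{dt}&=&-2\|w_t\|^2-2\int\ub_tw_t\,dx+2\int\ub_{tt}w\,dx\nonumber\\
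&=&-2\|w_t\|^2+2\int\beta\,w\,w_t\,dx+\mathcal Q.
\end{eqnarray}
The next statement concerns a fixed time and does not use the evolution of $u$.

\begin{proposition}[Estimates for the relative energy]\label{relative}
There are constants $c,C_0>0$, depending only on $\ub$ and $T$, such that the following holds for every $t\in(0,T]$. Every bounded family $u_\e$ satisfies
\begin{equation}\label{coerc}
\mathcal E+C_0t^{-3/4}\|w\|^2\ge\tfrac34\|D\|^2-o(1).
\end{equation}
If the family has bounded slope and $s=c\,t^{23/24}$, then
\begin{equation}\label{fluxest}
s\,\mathcal Q\le\mathcal E+C_0t^{-3/4}\|w\|^2+o(1).
\end{equation}
\end{proposition}

\begin{proof}
By (f1), outside $Z$ we have $f'_\e(|\nabla u|^2)=1+o(1)$ and $f_\e(|\nabla u|^2)=(1+o(1))|q|^2$ uniformly. So $q$ is bounded in $L^2$. Since $\ub_t=\Delta\ub$, we get
\begin{equation}\label{EL}
\mathcal E=\|D\|^2+\mathcal L(2\nabla\ub,1)+o(1).
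\end{equation}
The pair $(2\nabla\ub,1)$ is compatible by \eqref{limit}. It satisfies \eqref{Ll} with $L=C$ and $\ell=\sqrt{t/T}$. Proposition \ref{lower} with $\omega\equiv0$ gives \eqref{coerc}.

\smallskip
\noindent{\em Computation of $\mathcal Q$.} Let $j=f_\e'(|\nabla u|^2)\nabla u$, which is bounded in $L^2$ by \eqref{conc}. We claim that
\begin{equation}\label{test}
-\int\psi\,A_\e u\,dx=\int\big(j\cdot\nabla\psi+\beta\,n\big)dx+o(1).
\end{equation}
If $\alpha$ is smooth this follows from the Leibniz rule, because $\e^{k-1/2}\|u\|_{H^{k-1}}\to0$ by interpolation. In general we approximate $\alpha$ in $H^1(\T)$ and use the bounds on $j$ and $A_\e u$.

We have $\nabla\psi=(\nabla\ub_t-\beta\nabla\ub)+w\nabla\beta+\beta\nabla u$. On $Z$ we have $|j|\le p/|\log\e|$, so $\one_Zj\to0$ in $L^1$. Since $2n=(e+\xi)/k$, twice the right-hand side of \eqref{test} equals
\begin{eqnarray*}
&&\int\Big(2q\cdot(\nabla\ub_t-\beta\nabla\ub+w\nabla\beta)+2\beta|q|^2\Big)dx\\
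&&\quad+\int\Big(2\one_Zw\,j\cdot\nabla\beta+2\beta p+\frac\beta k(e+\xi)\Big)dx+o(1).
\end{eqnarray*}
Differentiating $F(\ub)$ in time and using $zg'(z)=g(z)/k$, we find
$$
2\|\ub_t\|^2=-2\int\nabla\ub\cdot\nabla\ub_t\,dx-\int_\Gamma\frac\beta k\,g([\ub])\,d\Hd.
$$
Let $\tau=2(\nabla\ub_t+\beta\nabla\ub)$, so that $\dv\tau=2(\ub_{tt}+\beta\ub_t+\nabla\beta\cdot\nabla\ub)$. Substituting $q=\nabla\ub+D$ and collecting terms, we obtain
\begin{eqnarray}\label{QL}
\mathcal Q&=&\mathcal L\big(\tau,\tfrac\beta k\big)+\int\frac\beta k\,\xi\,dx\nonumber\\
&&+2\int\Big(\beta\,(|D|^2+p)+w\,(D+\one_Zj)\cdot\nabla\beta\Big)dx+o(1).
\end{eqnarray}
The pair $(\tau,\beta/k)$ is compatible. Indeed, differentiating the transmission condition in time gives
$$
\tau^\pm\cdot\nu=g''([\ub])[\ub_t]+\beta g'([\ub])=\frac\beta k\,g'([\ub]).
$$

\smallskip
\noindent{\em Proof of \eqref{fluxest}.} By \eqref{beta} we can choose $c$ so that $s|\beta|\le\frac1{32}$. We apply Proposition \ref{lower} with
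$$
\sigma=2\nabla\ub-s\tau,\qquad\omega=\frac{s\beta}k,\qquad\gamma=1-\omega.
$$
By \eqref{bounds} we have $|\tau|\le Ct^{-1}$ and $|\nabla\tau|\le Ct^{-3/2}$. Hence \eqref{Ll} holds with $L=Ct^{-1/24}$ and $\ell=\sqrt{t/T}$, and $L^6/\ell\le Ct^{-3/4}$.

We subtract $s$ times \eqref{QL} from \eqref{EL} and use the lower bound for $\mathcal L(\sigma,\gamma)$. The terms containing $\xi$ cancel. Since $|j|^2\le p$ on $Z$, what remains is
\begin{eqnarray*}
\mathcal E-s\mathcal Q&\ge&\int\Big(\frac{|D|^2+p}{16}-2s|\nabla\beta|\,|w|\,(|D|+\sqrt p)\Big)dx\\
&&-Ct^{-3/4}\|w\|^2-o(1).
\end{eqnarray*}
Young's inequality and the bound $s^2|\nabla\beta|^2\le Ct^{-1/12}$ give \eqref{fluxest}.
\end{proof}

\subsection{Gronwall estimate and conclusion}
\begin{proof}[Proof of Theorem \rm\ref{main}]
We argue along an arbitrary sequence $\e\to0$. By \eqref{enid} the family $u_\e(t)$ is bounded, uniformly in $t$, and $\partial_tu_\e=A_\e u_\e$ is bounded in $L^2(0,T;L^2)$. Let
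$$
Y=\mathcal E+2C_0t^{-3/4}\|w\|^2.
$$

\noindent{\em Positive times.} By \eqref{dE}, \eqref{beta} and Young's inequality,
$$
Y'+\|w_t\|^2\le\mathcal Q+C_1t^{-3/2}\|w\|^2\le\Lambda Y+r_\e,
$$
where
$$
\Lambda(t)=\frac1c\,t^{-23/24}+\frac{C_1}{C_0}\,t^{-3/4},\qquad r_\e=\big(\mathcal Q+C_1t^{-3/2}\|w\|^2-\Lambda Y\big)^+.
$$
The function $\Lambda$ is integrable on $(0,T)$.

Fix $t_0>0$. We claim that $r_\e\to0$ in $L^1(t_0,T)$. On this interval the definitions give $r_\e\le C(1+\|\partial_tu_\e\|)$. By \eqref{coerc} and \eqref{fluxest}, for every $K\ge1$ the function $r_\e\one_{\{\|\partial_tu_\e\|\le K\}}$ tends to zero at almost every time. It then tends to zero in $L^1(t_0,T)$ by dominated convergence. The integral of $r_\e$ over the remaining times is at most $CK^{-1}\int_0^T\|\partial_tu_\e\|^2dt$. Letting $K\to+\infty$ proves the claim.

Set $\tilde Y(t)=Y(t)+\int_0^t\|w_t\|^2$. Then $\tilde Y'\le\Lambda\tilde Y+r_\e$, and Gronwall's lemma gives
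\begin{equation}\label{gron}
\limsup_{\e\to0}\tilde Y(T)\le\exp\Big(\int_0^T\Lambda\,dt\Big)\limsup_{\e\to0}\tilde Y(t_0)^+.
\end{equation}

\noindent{\em The initial layer.} The energy identities give $\limsup_\e\|w(t_0)\|\le C\sqrt{t_0}$. Using them once more, together with $\|w_t\|^2\le2\|\partial_tu_\e\|^2+2\|\ub_t\|^2$, we find
$$
\limsup_{\e\to0}\tilde Y(t_0)\le\lambda+4\int_0^{t_0}\|\ub_t\|^2dt+C\sqrt{t_0}\,\|\ub_t(t_0)\|+Ct_0^{1/4}.
$$
Since $\|\ub_t\|^2$ is integrable, the right-hand side tends to $\lambda$ along a suitable sequence $t_0\to0$. Moreover $Y(T)\ge-o(1)$ by \eqref{coerc}. Hence \eqref{gron} yields
$$
\limsup_{\e\to0}\int_0^T\|w_t\|^2dt\le\lambda\exp\Big(\int_0^T\Lambda\,dt\Big).
$$
This proves \eqref{stab}, because $w(0)\to0$ in $L^2$.

\smallskip
\noindent{\em Convergence of the energy.} Let $\lambda=0$. Estimate \eqref{coerc} at time $T$ gives $\liminf_\e F_\e(u_\e(T))\ge F(\ub(T))$. The dissipation integrals converge by \eqref{stab}, and $\limsup_\e F_\e(u_\e(0))\le F(u_0)$. The energy identities then show that $F_\e(u_\e(t))\to F(\ub(t))$ uniformly on $[0,T]$.

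Fix $t\in(0,T]$. We now have $\mathcal E\to0$, so $D\to0$ in $L^2$ by \eqref{coerc}. It follows that $\int e\,dx\to\int_\Gamma g([\ub])\,d\Hd$. Every smooth $\gamma$ with values in $[\frac12,\frac32]$ belongs to some compatible pair, and Proposition \ref{lower} with $\omega\equiv0$ gives
$$
\liminf_{\e\to0}\int\gamma\,e\,dx\ge\int_\Gamma\gamma\,g([\ub])\,d\Hd.
$$
Applying this also to $2-\gamma$, we conclude that $e\,dx\rightharpoonup g([\ub])\Hd|_\Gamma$.
\end{proof}

\section{An extension: insulating contours}\label{sec:ext}
The flux $\frac12g'([\ub])$ tends to zero as the jump grows. For data of large contrast we therefore recover the picture of \cite{Ki}, in which the two sides of a contour evolve independently. It is also the evolution associated with the Mumford--Shah functional \cite{go,mocal}.

\begin{proposition}[Large contrast]
Let $u^N$ solve the heat equation in $\T\setminus\Gamma$ with homogeneous Neumann conditions on both sides of $\Gamma$ and initial datum $u_0$. Assume that $[u^N]>0$ on $[0,T]\times\Gamma$. Then there are numbers $a_\e\to+\infty$ and solutions $u_\e$ of \eqref{flow} such that $u_\e/a_\e\to u^N$ in $C([0,T];L^2(\T))$.
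\end{proposition}

\begin{proof}
Let $\ub^a$ solve \eqref{limit} with datum $au_0$. The function $\ub^a/a$ solves the heat equation with initial datum $u_0$ and Neumann datum $\frac12a^{\frac1k-2}g'([\ub^a/a])$. As long as its jump is at least $\frac12\min[u^N]$, the heat kernel bound gives $|\ub^a/a-u^N|\le Ca^{\frac1k-2}$. By continuity, for large $a$ this holds up to time $T$, and $\ub^a$ exists beyond $T$. We apply Theorem \ref{main} to the data of Remark \ref{rec} for each large integer $a$, and conclude by a diagonal argument.
\end{proof}

\end{document}
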